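# Box-norm control of polynomial progressions, one van der Corput step at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kravitz, Kuca and Leng proved that every polynomial progression in $\mathbb Z^D$ is controlled, with polynomial losses, by a single box norm along the expected directions. We give a short, self-contained proof of their theorem at full strength. The idea is to concatenate after each van der Corput step instead of once at the end. Only one differencing parameter is then present at a time, and the directions depend on it linearly. This removes the coefficient tracking and the equidistribution theory for multilinear systems from the original proof.

## 1. Introduction

### 1.1 The theorem

For real $R\ge0$ put $[R]=[1,R]\cap\mathbb Z$ and $[\pm R]=[-R,R]\cap\mathbb Z$. A *direction* is a finitely supported probability measure on $\mathbb Z^D$. The *box* $v_1[\pm M_1]+\dots+v_n[\pm M_n]$ is the law of $\sum m_iv_i$, where the $m_i\in[\pm M_i]$ are independent and uniform.

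Let $L=(\mu_1,\dots,\mu_s)$ be a list of directions. We write $L^t$ for $L$ repeated $t$ times. We write $k\sim L-L$ for the random tuple $k=(u_i-u_i')_{i\le s}$, where $u_i,u_i'$ have law $\mu_i$ and all are independent. Put $\Delta_uf(x)=f(x)\overline{f(x+u)}$ and $\Delta_k=\Delta_{k_1}\cdots\Delta_{k_s}$. The box norm of a finitely supported $f:\mathbb Z^D\to\mathbb C$ is given by
$$\|f\|_L^{2^s}=\mathbb E_{k\sim L-L}\sum_x\Delta_kf(x).$$

Fix a real scale $K\ge1$. If $P\in\mathbb Z^D[z]$ has leading term $az^e$, put
$$B(P)=a[\pm K^e],$$
taking $a=0$ and $e=0$ when $P=0$. For a list $\mathcal P=(P_1,\dots,P_\ell)$ put $B(\mathcal P)=(B(P_1),\dots,B(P_\ell))$.

**Theorem 1** (Kravitz–Kuca–Leng [KKL, Theorem 1.6]). *Let $d,\ell,D\in\mathbb N$ and $T>0$. There are $t=t(d,\ell)\in\mathbb N$ and $C=C(d,\ell,D,T)>0$ with the following property. Let $N,V\in\mathbb N$, $K\ge 1$ and $\delta>0$ satisfy*
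$$C\delta^{-C}\le K\le T(N/V)^{1/d}.$$
*Let $P_1,\dots,P_\ell\in\mathbb Z^D[z]$ have degree at most $d$ and coefficients in $[\pm V]^D$, and let $P_0=0$. Let $f_0,\dots,f_\ell:\mathbb Z^D\to\mathbb C$ be $1$-bounded and supported on $[N]^D$. If*
$$\Big|\sum_x\mathbb E_{z\in[K]}\prod_{j=0}^\ell f_j(x+P_j(z))\Big|\ge\delta N^D,$$
*then for every $0\le j\le\ell$, with $L_j=(B(P_i-P_j))_{0\le i\le\ell,\ i\ne j}$,*
$$\|f_j\|_{L_j^t}^{2^{\ell t}}\ge C^{-1}\delta^CN^D.$$

The case of bounded $V$ and $K=N^{1/d}$ is [KKL, Theorem 1.1].

### 1.2 Previous work

Bergelson's PET induction [B, BL] bounds a polynomial average by an average of many box norms. *Concatenation* replaces that average by a single norm. Tao and Ziegler [TZ] introduced concatenation in qualitative form, and Donoso, Ferré Moragues, Koutsogiannis and Sun [DFKS] used it to prove a qualitative ergodic analogue of Theorem 1. Polynomial bounds were obtained in dimension one by Peluse and Prendiville [PP] and Peluse [P], and in $\mathbb F_p^D$ by Kuca [K1].

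The only proof of Theorem 1 that I know is the one in [KKL]. The 2026 survey [K2] describes the same route, and recent applications such as [BGS] quote the result. That proof has three parts.

1. It runs PET to the end, tracking the coefficients as polynomials in all the differencing parameters $h_1,\dots,h_r$ (§4 of [KKL]).
2. It iterates a Cauchy–Schwarz lemma of Kuca to replace each direction by a long nested sum of directions (§§6 and 8).
3. It proves simultaneous equidistribution for the resulting system of multilinear forms (§7).

### 1.3 What is new

The contribution of this paper is a simpler proof. It goes through an inequality with no hypothesis on the size of the coefficients.

Let $\mathbb Z^D$ act on a probability space $\Omega$ by measure-preserving maps $x\mapsto x+u$. The case $\Omega=(\mathbb Z/N'\mathbb Z)^D$ suffices for Theorem 1. All functions on $\Omega$ are taken to be measurable and $1$-bounded. Put
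$$\langle f;L\rangle=\mathbb E_{k\sim L-L}\int\Delta_kf,\qquad 
\Lambda_{\mathcal P}(f)=\sup\Big|\frac1K\sum_{z\in I}\int f(x)\prod_{j=1}^\ell f_j(x+P_j(z))\,dx\Big|,$$
where the supremum is over all $I\subseteq[K]$ and all $f_1,\dots,f_\ell$.

**Theorem 2.** *For $d,\ell\in\mathbb N$ there are $t\in\mathbb N$ and $C,c>0$, depending only on $d$ and $\ell$, such that for every list $\mathcal P$ of $\ell$ polynomials in $\mathbb Z^D[z]$ of degree at most $d$, and every $f$,*
$$\Lambda_{\mathcal P}(f)\le C\big(\langle f;B(\mathcal P)^t\rangle+1/K\big)^c.$$

Because Theorem 2 is uniform in the coefficients, it can serve as its own induction hypothesis. We make one van der Corput step, with shift $h$, and apply the theorem to the new list for each fixed $h$. The resulting directions are affine-linear in $h$, and we remove $h$ immediately. Polynomials in several differencing parameters never appear. The three parts above are replaced as follows.

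| In [KKL] | Here |
|---|---|
| Coefficient tracking through all of PET | One leading coefficient, formula (7) |
| Nested sums indexed by trees of parameters | A sum of three boxes, formula (4) |
| Equidistribution of multilinear systems | The kernel of one $2\times3$ matrix |

The multilinear concatenation theorem [KKL, Theorem 1.10] is no longer needed, but it follows in a few lines (§6). I do not claim better values for $t$ or for the exponent of $\delta$.

**Credit.** No outside result is quoted in the proofs, but several ingredients are known.

- The ordering of polynomial lists is Bergelson's.
- Lemma 4 is Kuca's [K1, Lemma 2.2]; see also [KKL, Lemma 6.1].
- Box norms along general measures, and comparison results in the spirit of Lemma 3, appear in Green–Sawhney [GS, §5].
- Peluse [P, Theorem 3.5] proved a one-parameter concatenation theorem in $\mathbb Z$, for directions with a common slope, and applied it repeatedly after PET.
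- The count in Step 2 of Proposition 5 is a version of the simplest case of [KKL, §7].
- The overall plan imitates the proof of Weyl's inequality that alternates van der Corput's inequality with Vinogradov's lemma; see [T, §1.1].

## 2. Box norms

For $\alpha,\beta\in[0,1]$ write
$$\alpha\lesssim\beta\quad\text{if}\quad\alpha\le C(\beta+1/K)^c.$$
Here $C\ge1$ and $0<c\le1$ may depend only on degrees, lengths of lists, and numbers of summands in boxes. This relation is transitive. By Jensen's inequality it can be averaged: if $\alpha_h\lesssim\beta_h$ uniformly for all $h$ outside a set of probability $O(1/K)$, then $\mathbb E\alpha_h\lesssim\mathbb E\beta_h$. We also use that $R\le|[\pm R]|\le 2R+1$.

The quantity $\langle f;L\rangle$ is unchanged by reordering $L$ or translating $f$. The definition gives
$$\langle f;F,L\rangle=\mathbb E_{k\sim F-F}\langle\Delta_kf;L\rangle,\qquad
\langle f;\mu\rangle=\int\Big|\sum_u\mu(u)f(x+u)\Big|^2dx.\tag{1}$$
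Hence $\langle f;L\rangle\in[0,1]$ for nonempty $L$. For empty $L$ it equals $\int f$.

Averaging over translates preserves the integral and contracts $L^2$. Together with (1), this gives
$$|\langle f;L\rangle|^2\le\langle f;\mu,L\rangle,\qquad
\langle f;\mu*\nu,L\rangle\le\langle f;\mu,L\rangle.\tag{2}$$
So, up to $\lesssim$, we may always add directions to a list and delete convolution factors from a direction.

**Freezing.** Suppose that $\mathbb E_h\langle f;L(h)\rangle\lesssim\mathbb E_{h'}\langle f;L'(h')\rangle$ holds for all $f$. Then it still holds after a fixed list $F$ is appended on both sides. To see this, apply it to $\Delta_kf$ and average over $k\sim F-F$. We call this *freezing* $F$.

**The Gowers–Cauchy–Schwarz inequality.** If $L$ has length $s\ge1$, then for any functions $g_\omega$,
$$\Big|\mathbb E_{k\sim L-L}\int f(x)\prod_{\omega\in\{0,1\}^s\setminus\{0\}}g_\omega(x+\omega\cdot k)\,dx\Big|^{2^s}\le\langle f;L\rangle.\tag{3}$$
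We recall the standard proof. Write $L=(L',\mu)$ and $k=(k',u-u')$, and shift $x$ by $u'$. The factors with $\omega_s=0$, including $f$, form a function $G_{k'}(x+u')$. The others form a $1$-bounded function of $x+u$. By Cauchy–Schwarz, the squared modulus of the average is at most $\mathbb E_{k'}\langle G_{k'};\mu\rangle$. For $s=1$ this is (3). For $s>1$ it is the mean, over $v\sim\mu-\mu$, of averages of the same form for $L'$ and $\Delta_vf$. Induction, Jensen's inequality and (1) finish the proof.

The next lemma handles every change of box that we need.

**Lemma 3** (Comparison). *Let $v_1,\dots,v_n\in\mathbb Z^D$, $R_i\ge1$ and $0\le M_i\le R_i$. Let $y$ be a random element of $\prod_i[\pm R_i]$ that takes each value with probability at most $A/(R_1\cdots R_n)$. Let $\mu$ be the law of $\sum y_iv_i$, and let $\nu=\sum v_i[\pm M_i]$. Then for every list $L$, possibly empty,*
$$\langle f;\mu,L\rangle\le5^nA\,\langle f;\nu,\nu,L\rangle^{1/2}.$$

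*Proof.* Take independent uniform elements $m\in\prod[\pm M_i]$ and $m'\in\prod[\pm2R_i]$. Then $m+m'$ takes each value in $\prod[\pm R_i]$ with probability $\prod|[\pm2R_i]|^{-1}\ge\prod(5R_i)^{-1}$. Hence $\mu\le5^nA\,(\nu*\rho)$ pointwise, where $\rho=\sum v_i[\pm2R_i]$. By (2) and (1),
$$\langle f;\mu,L\rangle^2\le\langle f;\mu,\nu,L\rangle=\sum_{u,u'}\mu(u)\mu(u')\langle\Delta_{u-u'}f;\nu,L\rangle.$$
Every term is nonnegative, so the sum is at most $(5^nA)^2\langle f;\nu*\rho,\nu,L\rangle$. Now delete $\rho$ using (2). ∎

## 3. Concatenation in one linear parameter

**Lemma 4** (Kuca). *Let $h,h'$ be independent and uniform in a finite set. For each $h$, let $\mu_h$ be a direction and $L_h$ a list of length $s\ge0$. Then*
$$\big(\mathbb E_h\langle f;\mu_h,L_h\rangle\big)^{2\cdot4^s}\le\mathbb E_{h,h'}\langle f;\mu_h*\mu_{h'},L_h,L_{h'}\rangle.$$

*Proof.* Take $u\sim\mu_h-\mu_h$ and $k\sim L_h-L_h$, and write
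$$\Delta_k\Delta_uf(x)=f(x)\,\overline{f(x+u)}\;\Pi_{u,k}(x).$$
Here $\Pi_{u,k}(x)$ is the product, over $\omega\in\{0,1\}^s\setminus\{0\}$, of $\Delta_uf(x+\omega\cdot k)$ or its conjugate. Let $(h',u',k')$ be an independent copy of $(h,u,k)$. Cauchy–Schwarz in $x$ removes $f(x)$ and gives
$$\big(\mathbb E_h\langle f;\mu_h,L_h\rangle\big)^2\le
\mathbb E_{h,h',u,u'}\Big[\mathbb E_{k,k'}\int\Delta_{u-u'}f(x+u')\,\Pi_{u,k}(x)\,\overline{\Pi_{u',k'}(x)}\,dx\Big].$$
Given $h$ and $h'$, the variable $u-u'$ is a difference of two independent samples from $\mu_h*\mu_{h'}$. This proves the case $s=0$.

For $s\ge1$, the bracket has the form (3) for the list $(L_h,L_{h'})$, with $g_{(\omega,\omega')}=1$ whenever $\omega$ and $\omega'$ are both nonzero. So the $4^s$-th power of its modulus is at most $\langle\Delta_{u-u'}f;L_h,L_{h'}\rangle$. Apply Jensen's inequality and (1). ∎

A *moving box* is a family of boxes
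$$X(h)=\sum_{i=1}^n(a_i+hb_i)[\pm M_i],\qquad a_i,b_i\in\mathbb Z^D,\quad M_i\ge K.$$
Its *hull* is the box
$$\widehat X=\sum_{i=1}^n\big(a_i[\pm M_i]+b_i[\pm KM_i]\big).$$

**Proposition 5.** *For moving boxes $X_1,\dots,X_s$, where $s\ge1$,*
$$\mathbb E_{h\in[\pm K]}\langle f;X_1(h),\dots,X_s(h)\rangle\lesssim\big\langle f;(\widehat X_1,\dots,\widehat X_s)^{3^s}\big\rangle.$$

*Proof.* We induct on $s$. Write $X=X_1$ and $L(h)=(X_2(h),\dots,X_s(h))$. For $\mathbf h=(h_0,h_1,h_2)\in[\pm K]^3$ put
$$Y_{\mathbf h}=X(h_0)*X(h_1)*X(h_2),\qquad L_{\mathbf h}=(L(h_0),L(h_1),L(h_2)).$$

*Step 1: three copies of $X$.* Apply Lemma 4. Then, for each fixed $h_0$, apply it again in the variable $h_1$, freezing $L(h_0)$. Finally, delete one factor $X(h_0)$ using (2). This gives
$$\begin{aligned}
\mathbb E_h\langle f;X(h),L(h)\rangle
&\lesssim\mathbb E_{h_0,h_1}\langle f;X(h_0)*X(h_1),L(h_0),L(h_1)\rangle\\
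&\lesssim\mathbb E_{\mathbf h}\langle f;X(h_0)*X(h_1)*X(h_0)*X(h_2),L_{\mathbf h}\rangle\\
&\le\mathbb E_{\mathbf h}\langle f;Y_{\mathbf h},L_{\mathbf h}\rangle.
\end{aligned}\tag{4}$$

*Step 2: three copies are usually spread over the hull.* Let $0<\eta\le1$. Call $\mathbf h$ *good* if
$$(h_1-h_0,\,h_2-h_0)=g\,(p_1,p_2),\qquad g\in\mathbb N,\quad\gcd(p_1,p_2)=1,\quad\max(|p_1|,|p_2|)>\eta K.$$
There are $8j$ integer pairs with $\max(|p_1|,|p_2|)=j\ge1$, and each allows at most $2K/j$ values of $g$. So for each $h_0$, at most $1+16\eta K^2$ pairs $(h_1,h_2)$ fail to give a good triple. The probability that $\mathbf h$ is not good is therefore at most $16\eta+K^{-2}$.

Let $\mathbf h$ be good, and define $\phi:\mathbb Z^3\to\mathbb Z^2$ by
$$\phi(m)=(m_0+m_1+m_2,\ h_0m_0+h_1m_1+h_2m_2).$$
Then $\sum_{j=0}^2m_j(a+h_jb)=\phi_1(m)a+\phi_2(m)b$ for all $a,b\in\mathbb Z^D$.

The kernel of $\phi$ is generated by $(p_1-p_2,\,p_2,\,-p_1)$. So for $M\ge K$, each fibre of $\phi$ meets $[\pm M]^3$ in at most $1+2M/(\eta K)\le3M/(\eta K)$ points. If $m$ is uniform in $[\pm M]^3$, then $\phi(m)$ lies in $[\pm3M]\times[\pm3KM]$ and takes each value with probability at most
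$$\frac{3}{\eta KM^2}=\frac{27/\eta}{3M\cdot3KM}.$$
Use this independently for each of the $n$ summands of $X$. Lemma 3, with the $2n$ vectors $a_i,b_i$ and $A=(27/\eta)^n$, gives
$$\langle f;Y_{\mathbf h},L_{\mathbf h}\rangle\le(675/\eta)^n\langle f;\widehat X,\widehat X,L_{\mathbf h}\rangle^{1/2}.$$
Put $\beta=\mathbb E_{\mathbf h}\langle f;\widehat X,\widehat X,L_{\mathbf h}\rangle$, where the average is over all triples. The last line of (4) is then at most
$$16\eta+K^{-2}+(675/\eta)^n\beta^{1/2}.$$
Take $\eta=\beta^{1/(2n+2)}$, or let $\eta\to0$ if $\beta=0$. We obtain
$$\mathbb E_h\langle f;X(h),L(h)\rangle\lesssim\mathbb E_{h_0,h_1,h_2}\langle f;\widehat X,\widehat X,L(h_0),L(h_1),L(h_2)\rangle.\tag{5}$$

*Step 3: induction.* On the right of (5), each of $h_0,h_1,h_2$ occurs in only $s-1$ moving boxes. If $s>1$, apply the induction hypothesis to these three variables in turn, freezing all other directions each time. This produces $3\cdot3^{s-1}$ copies of each of $\widehat X_2,\dots,\widehat X_s$. For every $s\ge1$, we finish by adding copies of $\widehat X$ using (2). ∎

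## 4. Proof of Theorem 2

We must show that $\Lambda_{\mathcal P}(f)\lesssim\langle f;B(\mathcal P)^t\rangle$. By (2), we are always free to increase $t$.

Suppose first that some $P_j$ is a constant $a$, so that $B(P_j)=a[\pm1]$. Lemma 3, with $y=0$ and $n=A=R_1=M_1=1$, gives
$$\Lambda_{\mathcal P}(f)^2\le\int|f|^2=\langle f;a[\pm0]\rangle\le5\langle f;B(P_j),B(P_j)\rangle^{1/2},$$
which suffices by (2). From now on all members of $\mathcal P$ are nonconstant. Put $P_0=0$ and $f_0=f$.

### 4.1 The van der Corput step

Let $Q$ be a member of $\mathcal P$, and put
$$J=\{0\le j\le\ell:\ P_j-Q\text{ is nonconstant}\},\qquad P_j^h(z)=Q(z)+(P_j-Q)(z+h).$$
Note that $0\in J$ and $|J|\le\ell$.

Let $S$ be one of the averages in the definition of $\Lambda_{\mathcal P}(f)$. After the shift $x\mapsto x-Q(z)$, the factors with $j\notin J$ do not depend on $z$. By Cauchy–Schwarz,
$$|S|^2\le\int\Big|\frac1K\sum_{z\in I}\prod_{j\in J}f_j\big(x+(P_j-Q)(z)\big)\Big|^2dx.$$
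Expand the square with variables $z$ and $z+h$, and undo the shift:
$$|S|^2\le\frac1K\sum_{h\in[\pm K]}\ \frac1K\sum_{z\in I\cap(I-h)}\int\prod_{j\in J}f_j(x+P_j(z))\,\overline{f_j(x+P_j^h(z))}\,dx.\tag{6}$$

### 4.2 Linear lists

Suppose that every member of $\mathcal P$ has degree $1$. We show by induction on the length $\ell\ge0$ that
$$\Lambda_{\mathcal P}(f)\lesssim\langle f;\nu,B(\mathcal P)\rangle\quad\text{for every direction }\nu.$$
Taking $\nu=B(P_1)$ then gives the theorem with $t=2$.

For $\ell=0$ we have $\Lambda_{\mathcal P}(f)^2\le|\int f|^2\le\langle f;\nu\rangle$.

For $\ell\ge1$, let $a_j$ and $q$ be the coefficients of $z$ in $P_j$ and $Q$. The product in (6) is $\prod_{j\in J}\Delta_{h(a_j-q)}f_j(x+P_j(z))$. With $\mathcal P'=(P_j)_{j\in J\setminus\{0\}}$, we get
$$\Lambda_{\mathcal P}(f)^2\le3\,\mathbb E_{h\in[\pm K]}\Lambda_{\mathcal P'}(\Delta_{-hq}f)\le6\,\mathbb E_{u\sim B(Q)-B(Q)}\Lambda_{\mathcal P'}(\Delta_uf).$$
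The second inequality holds because a difference of two independent uniform elements of $[\pm K]$ takes each value in $[\pm K]$ with probability at least $1/(2|[\pm K]|)$. By induction and (1), $\Lambda_{\mathcal P}(f)\lesssim\langle f;\nu,B(\mathcal P'),B(Q)\rangle$. Add any missing directions using (2).

### 4.3 General lists

A *pivot* of $\mathcal P$ is a member $Q$ of maximal degree. Its *type* is $w=(w_d,\dots,w_1)$, where $w_i$ is the number of distinct leading terms of degree $i$ among $P_0-Q,\dots,P_\ell-Q$. The lexicographic order on $\mathbb Z_{\ge0}^d$ is a well-order. We prove the following by induction on $w$:

> For every $\ell$, the theorem holds for all lists of $\ell$ nonconstant polynomials that have a pivot of type $w$, with constants depending only on $d,\ell,w$.

Only finitely many types occur for given $d$ and $\ell$, so this proves Theorem 2.

Let $Q$ be a pivot of type $w$, with leading term $qz^e$. By §4.2 we may assume $e\ge2$. Let $\mathcal P^h$ be the list consisting of the $P_j$ with $j\in J\setminus\{0\}$ and the $P_j^h$ with $j\in J$. It is nonempty and has length less than $2\ell$. By (6),
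$$\Lambda_{\mathcal P}(f)^2\le3\,\mathbb E_{h\in[\pm K]}\Lambda_{\mathcal P^h}(f).$$

**The new leading terms.** The polynomial
$$P_j^h(z)-P_j(z)=(P_j-Q)(z+h)-(P_j-Q)(z)$$
has degree less than $e$. So if $\deg P_j=e$, then $P_j^h$ has the same leading term as $P_j$. Otherwise, and in particular when $j=0$, the polynomial $P_j-Q$ has leading term $-qz^e$. In that case
$$P_j^h(z)=(a_j-ehq)\,z^{e-1}+\text{lower terms},\tag{7}$$
where $a_j$ is now the coefficient of $z^{e-1}$ in $P_j$, possibly zero.

Call $h$ *exceptional* if one of the vectors $a_j-ehq$ in (7) vanishes. Since $q\neq0$, there are at most $\ell$ exceptional values. For every other $h$, all members of $\mathcal P^h$ are nonconstant, and up to order
$$B(\mathcal P^h)=(F,X_1(h),\dots,X_s(h)).$$
Here $F$ is a list of members of $B(\mathcal P)$ that does not depend on $h$. Each $X_i(h)$ has the form $(a-ehq)[\pm K^{e-1}]$, which is a moving box because $e\ge2$.

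**The type drops.** Let $h$ be nonexceptional, and let $R$ range over $0$ and the members of $\mathcal P^h$. The polynomial $(P_j^h-Q)(z)=(P_j-Q)(z+h)$ has the same leading term as $P_j-Q$. So every $R-Q$ is nonconstant, and the leading terms of the $R-Q$ are exactly those counted by $w$. Let $e'\le e$ be their least degree.

The list $\mathcal P^h$ has a pivot $Q'$ with $\deg(Q'-Q)=e'$. Indeed, if $e'=e$, any pivot will do. If $e'<e$, any $R$ with $\deg(R-Q)=e'$ has degree $e$, and so is a pivot.

Now write $R-Q'=(R-Q)-(Q'-Q)$. Leading terms of degree greater than $e'$ are unchanged. Those of degree $e'$ are all translated by the same term, which cancels exactly one of them. No $R-Q$ has degree below $e'$, so no other leading term of degree $e'$ appears. The type of $Q'$ in $\mathcal P^h$ therefore begins
$$(w_d,\dots,w_{e'+1},\,w_{e'}-1,\dots),$$
and is smaller than $w$.

**Conclusion.** Only finitely many types occur for lists of length less than $2\ell$. So the induction hypothesis applies to $\mathcal P^h$, for all nonexceptional $h$, with the same multiplicity $t'$ and the same constants. Average over $h$, and then apply Proposition 5, freezing $F^{t'}$:
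$$\Lambda_{\mathcal P}(f)\lesssim\mathbb E_{h\in[\pm K]}\big\langle f;F^{t'},(X_1(h),\dots,X_s(h))^{t'}\big\rangle
\lesssim\big\langle f;F^{t'},(\widehat X_1,\dots,\widehat X_s)^{t'3^{st'}}\big\rangle.$$

Each hull has the form $a[\pm K^{e-1}]+(-eq)[\pm K^e]$. This is the law of $y_1a+y_2q$ with $y=(m_1,-em_2)$, where $m$ is uniform in $[\pm K^{e-1}]\times[\pm K^e]$. Apply Lemma 3 with
$$(R_1,R_2)=(K^{e-1},eK^e),\qquad(M_1,M_2)=(0,K^e),\qquad A=e.$$
It replaces the hull by two copies of $q[\pm K^e]=B(Q)$.

After doing this for every hull, we have a list of bounded length whose members all belong to $B(\mathcal P)$. By (2), $\Lambda_{\mathcal P}(f)\lesssim\langle f;B(\mathcal P)^t\rangle$ for some $t=t(d,\ell,w)$. This closes the induction and proves Theorem 2. ∎

## 5. Proof of Theorem 1

Let $t,C_0,c$ be the constants of Theorem 2. Fix $j$ and put $\mathcal P=(P_i-P_j)_{i\ne j}$, so that $B(\mathcal P)=L_j$. The hypothesis forces $\delta\le1$. After the shift $x\mapsto x-P_j(z)$, it reads
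$$\Big|\mathbb E_{z\in[K]}\sum_xf_j(x)\prod_{i\ne j}f_i\big(x+(P_i-P_j)(z)\big)\Big|\ge\delta N^D.$$

Both the expression inside the modulus and $\|f_j\|_{L_j^t}^{2^{\ell t}}$ are averages of sums $\sum_xf_j(x)\prod_mg_m(x+u_m)$. In these sums each $g_m$ is supported on $[N]^D$, and
$$|u_m|_\infty\le(2d+2+4\ell t)VK^d\le AN,\qquad A=\lceil(2d+2+4\ell t)T^d\rceil.$$

Let $N'=(A+1)N$. Regard $[N]^D$ as a subset of $\Omega=(\mathbb Z/N'\mathbb Z)^D$, with the uniform measure, and extend the functions by zero. If $x,y\in[N]^D$ and $|u|_\infty\le AN$, then $x+u\equiv y\pmod{N'}$ only when $x+u=y$. So each of the sums above equals $N'^D$ times the corresponding integral over $\Omega$. Since $|[K]|\ge K/2$, we get
$$\Lambda_{\mathcal P}(f_j)\ge\delta':=\frac{\delta}{2(A+1)^D},\qquad
\|f_j\|_{L_j^t}^{2^{\ell t}}=N'^D\langle f_j;L_j^t\rangle.$$

Theorem 2 gives $\langle f_j;L_j^t\rangle\ge(\delta'/C_0)^{1/c}-1/K$. If $C$ is large enough in terms of $d,\ell,D,T$, then $K\ge C\delta^{-C}$ makes this at least $C^{-1}\delta^C$. As $N'\ge N$, Theorem 1 follows. ∎

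## 6. Multilinear concatenation

The other main result of [KKL] also follows from Proposition 5.

**Corollary 6.** *Let $1\le K\le M$. For $1\le j\le s$, let $c_j(h)=\sum_{u\in\{0,1\}^r}\gamma_{ju}h_1^{u_1}\cdots h_r^{u_r}$ with $\gamma_{ju}\in\mathbb Z^D$. There is $t=t(r,s)$ such that*
$$\mathbb E_{h\in[\pm K]^r}\big\langle f;c_1(h)[\pm M],\dots,c_s(h)[\pm M]\big\rangle\lesssim\big\langle f;(E_1,\dots,E_s)^t\big\rangle,$$
*where $E_j=\sum_u\gamma_{ju}[\pm K^{|u|}M]$ and $|u|=u_1+\dots+u_r$. The same holds with $K^{|u|+1}$ in place of $K^{|u|}M$.*

*Proof.* Consider a box $\sum_ip_i(h_1,\dots,h_r)[\pm M_i]$ with multilinear $p_i$ and $M_i\ge K$. Write $p_i=a_i+h_rb_i$, where $a_i,b_i$ are multilinear in $h_1,\dots,h_{r-1}$. With those variables fixed, the box is a moving box in $h_r$. Its hull is a box of the same kind in $r-1$ variables. So $r$ applications of Proposition 5 turn each $c_j(h)[\pm M]$ into copies of $E_j$. Lemma 3 with $A=1$ then shortens the sides. ∎

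Suppose that the $c_j$ have degree at most $d$ and coefficients in $[\pm V]^D$, and that $K^dMV\le N$. Then all shifts in Corollary 6 have size $O_{r,s}(N)$. The embedding of §5 therefore gives [KKL, Theorem 1.10], with $H=K\ge C\delta^{-C}$. (I read the lower bound $C^{-1}\delta^{-C}$ and the index set $\{0,1\}^d$ printed in that statement as $C\delta^{-C}$ and $\{0,1\}^r$.)
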